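\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Additive degenerations of spherical subalgebras}
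\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an arbitrary self-normalizing spherical subgroup of a semisimple complex algebraic group. We prove that each orbit of codimension~$1$ in the Demazure embedding contains a limit of the Lie algebra of $H$ under a unipotent one-parameter subgroup. The only possible exceptions form an explicit family attached to simple factors of type $\mathsf B_n$, $n\ge4$. Outside this family, every orbit is reached by a chain of such degenerations that removes the spherical roots in any prescribed order.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple complex algebraic group of adjoint type. Let $H\subset G$ be a \textit{spherical} subgroup, so that a Borel subgroup has an open orbit in $G/H$. If $H=N_G(H)$, the closure $X$ of the orbit $G\mf h$ in the Grassmannian of $\mf g$ is called the \textit{Demazure embedding} of $G/H$. It is a wonderful variety \cite{Lo2}. Its orbits $O_J$ are indexed by the subsets $J$ of the set $\Sigma$ of \textit{spherical roots}, and $O_J$ has codimension $|\Sigma\setminus J|$. We write $O^\sigma=O_{\Sigma\setminus\{\sigma\}}$.

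Avdeev \cite{Av1} computes $\Sigma$ by moving $\mf h$ to the boundary of $X$ along one-parameter subgroups. He treats subgroups $H$ regularly embedded in a parabolic subgroup $P$ such that Levi subgroups $K\subset H$ and $L\subset P$ satisfy $[L,L]\subset K\subset L$. Apart from a list of primitive cases, he constructs at least two degenerations, multiplicative or additive, that lie in different orbits $O^\sigma$. His fast algorithm for $K=L$ is completed in \cite{Av2}. These degenerations reach only some of the orbits $O^\sigma$. The introduction of \cite{Av1} asks for constructions that apply to arbitrary $H$, and for degenerations that reach every orbit.

Multiplicative degenerations into all orbits exist by the local structure theorem: one uses a torus in general position, see \cite{BLV,BP} and \cite[\S\,8]{KuS}. No such argument is available for additive degenerations, since unipotent one-parameter subgroups fall into finitely many conjugacy classes. The closest results we know concern arbitrary maps of the affine line to the open orbit \cite{CZ} and minimal rational curves on group compactifications \cite{BF}.

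We say that $\sigma\in\Sigma$ is \textit{reachable} if
\[
\lim_{t\to\infty}\exp(te)x\in O^\sigma
\]
for some nilpotent $e\in\mf g$ and some $x\in O_\Sigma$. Conjugating $e$, one may take any $x\in O_\Sigma$. For a simple factor of $G$ of type $\mathsf B_n$, put $\tau_j=\alpha_j+\alpha_{j+1}$ for $j<n$ and $\tau_n=\alpha_n$. We call $\sigma$ \textit{exceptional} if, for some such factor and some $4\le l\le n$,
\[
\sigma=\tau_l\quad\text{and}\quad\tau_{l-2},\tau_{l-1},\ldots,\tau_n\in\Sigma.
\]

\begin{theorem}\label{thm_main}
Let $X$ be any wonderful $G$-variety. Every spherical root of $X$ that is not exceptional is reachable.
\end{theorem}

\begin{corollary}\label{crl_main}
Let $H\subset G$ be a self-normalizing spherical subgroup.
\begin{enumerate}
\item[(a)] Let $\sigma_1,\ldots,\sigma_k\in\Sigma$ be distinct and not exceptional. Then there are nilpotent elements $e_i$ such that the subalgebras $\mf h_0=\mf h$ and $\mf h_i=\lim_{t\to\infty}\exp(te_i)\mf h_{i-1}$ satisfy $\mf h_i\in O_{\Sigma\setminus\{\sigma_1,\ldots,\sigma_i\}}$. In particular, if $G$ has no factor of type $\mathsf B_n$ with $n\ge4$, then every orbit is reached in this way.
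\item[(b)] With no restriction on $G$, if $|\Sigma|\ge2$ then $\mf h$ has additive degenerations in two different orbits of codimension~$1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply the theorem to successive orbit closures. For (b), suppose that an exceptional root exists, and take the least $p$ with $\tau_p,\ldots,\tau_n\in\Sigma$. Then $\tau_p$ and $\tau_{p+1}$ are not exceptional.
\end{proof}

Thus the condition $[L,L]\subset K$ of \cite{Av1} is removed, the root to be deleted can be prescribed, and multiplicative degenerations are not needed. We do not know whether all exceptional roots are reachable, nor whether one additive degeneration always suffices for an orbit of higher codimension. Our construction starts from the target orbit, so it is not itself an algorithm for finding~$\Sigma$.

Here is the plan of the paper. Background material is collected in \S\S\,\ref{sect_prelim}--\ref{sect_wv}. In \S\,\ref{sect_active} we extend some structure results of \cite[\S\,4]{Av1} to arbitrary Levi subgroups $K$. In \S\,\ref{sect_constr} we give two constructions of additive degenerations. Theorem~\ref{thm_main} is proved in \S\,\ref{sect_proof}, and \S\,\ref{sect_ex} contains an example.

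\section{Preliminaries}\label{sect_prelim}

\subsection{Notation and conventions}

The ground field is $\CC$. In \S\S\,\ref{sect_prelim}--\ref{sect_constr}, $G$ may be any connected reductive group. We fix opposite Borel subgroups $B,B^-$, the maximal torus $T=B\cap B^-$, and the root system $\Delta\supset\Delta^+$. Simple roots $\alpha_i$, fundamental coweights $\omega_i$, and coordinates $\eps_i$ are numbered as in Bourbaki.

A cocharacter $s\mapsto s^v$ is identified with its differential $v$. The sum of the eigenspaces of $\ad v$ with positive eigenvalues is $\mf g_{v>0}$, and $G_{v>0}$ is the corresponding unipotent group. Similar notation is used for other conditions on the eigenvalues.

For a torus $A\subset G$, an \textit{$A$-root} is a nonzero weight $\beta$ of $A$ in $\mf g$, and $\mf g(\beta)$ is its weight space. A \textit{triple} $(e,h,f)$ is an $\mf{sl}_2$-triple, possibly zero, and $h$ is then called a \textit{characteristic}. We use the tables of characteristics in \cite[Chapters 5 and 8]{CM}.

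\subsection{Admissible cocharacters}

\begin{definition}
Let $R$ be a connected reductive group and let $e'\in\mf r$ be nilpotent. A cocharacter $v$ is \textit{admissible} for $e'$ in $R$ if it centralizes a triple $(e',h',f')$, the element $h=h'+v$ is a characteristic in $\mf r$, and all eigenvalues of $h$ on $\mf r_{v>0}$ are at least~$2$.
\end{definition}

\begin{lemma}\label{lemma_triple}
In this situation there is a triple $(e,h,f)$ with $f-f'\in\mf r_{v<0}$.
\end{lemma}

\begin{proof}
Put $M=Z_R(v)$. The elements $f$ that occur in a triple with $h$ form an open $Z_R(h)$-orbit in $\mf r_{h=-2}$, and this space lies in $\mf r_{v\le0}$. The projection of the orbit to $\mf m_{h'=-2}$ meets the open orbit $Z_M(h')f'$. Hence it contains~$f'$.
\end{proof}

\begin{example}\label{ex_adm}
Adding to $\mf r$ a direct summand centralized by $v$, in which $e'$ has an arbitrary nilpotent component, does not affect admissibility. We need three cases.
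\begin{enumerate}
\item[(a)] If $e'$ is regular in the Lie algebra of a standard Levi subgroup $M$, then $v=2\rho_R^\vee-2\rho_M^\vee$ is admissible.
\item[(b)] Let $\mf r=\mf{so}(V\oplus W\oplus V^*)$ and $e'\in\mf{gl}(V)\oplus\mf{so}(W)$. Suppose that $e'$ is regular on $V$ and its largest Jordan block on $W$ has odd size $d$. Then the scalar $v=(d+\dim V)1_V\in\mf{gl}(V)$ is admissible. Here $h$ corresponds to replacing that block by one of size $d+2\dim V$.
\item[(c)] Let $\mf r$ be of type $\mathsf E_6$, with $\mf r_{\omega_1=0}=\CC\omega_1\oplus\mf{so}_{10}$. If $e'\in\mf{so}_{10}$ has Jordan type $(3,1^7)$, then $3\omega_1$ is admissible, and $h=2\omega_1+2\omega_6$ has type $2\mathsf A_2$. If $e'$ has type $(5,3,1,1)$, then a positive multiple of $\omega_1$ is admissible, and $h=2\omega_1+2\omega_4+2\omega_6$ has type $\mathsf E_6(a_3)$.
\end{enumerate}
\end{example}

\section{Generalities on wonderful varieties}\label{sect_wv}

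\subsection{Spherical roots and associated roots}

Let $X$ be a wonderful $G$-variety on which the center of $G$ acts trivially. Let $D_\sigma$, $\sigma\in\Sigma$, be its boundary divisors and let $z$ be its $B^-$-fixed point. For $y\in D_\sigma$, the stabilizer $G_y$ acts on the normal line to $D_\sigma$ through a character, denoted by $\chi_\sigma$. For $y=z$ its restriction to $T$ is $\sigma$. The stabilizer $H$ of a point of $O_\Sigma$ is spherical and satisfies $N_G(H^0)^0=H^0$, see \cite[\S\,5]{BP}.

The following facts come from the list of spherical roots and Luna's axioms; see \cite{Lu2} and \cite[\S\,5]{KS}.
\begin{enumerate}
\item[(R1)] In a factor of type $\mathsf B_n$, put $\eps_{n+1}=0$. If a multiple of $\eps_a-\eps_b$ lies in $\Sigma$, then $\eps_i-\eps_j$ is orthogonal to $\Sigma$ for $a<i<j<b$.
\item[(R2)] Suppose that $\sigma\in\Sigma$ is a multiple of a nonsimple root and no simple root in its support is orthogonal to $\Sigma$. Then $\sigma$ is a sum of two simple roots. The same conclusion holds for any $\sigma\in\Sigma$ whose support meets two simple factors.
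\item[(R3)] If $\alpha$ is simple and $2\alpha\in\Sigma$, then $\alpha^\vee$ takes even values on $\Sigma$.
\end{enumerate}

The set $\Sigma^\wedge$ below consists of the \textit{associated roots} of Sakellaridis and Venkatesh \cite{SV}.

\begin{theorem}[{Knop--Schalke \cite[\S\S\,4, 6, 7]{KS}}]\label{thm_KS}
There are a base $\Sigma^\wedge\subset\Delta^+$ of a root subsystem $\Delta^\wedge\subset\Delta$, not necessarily closed, and an involution $\theta$ of $\Sigma^\wedge$ whose orbits are in bijection with $\Sigma$. A fixed point $\gamma$ corresponds to $\gamma$ or $2\gamma$. An orbit $\{\gamma,\gamma'\}$ with two elements consists of strongly orthogonal roots and corresponds to $\gamma+\gamma'$. The involution $\theta$ is an automorphism of the Dynkin diagram of $\Sigma^\wedge$, except that it may interchange the ends of components of type $\mathsf C_3$.
\end{theorem}

\subsection{Fixed point subvarieties}

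For a closed subgroup $Z\subset T$, let $X(Z)$ be the connected component of $X^Z$ containing $z$. The next lemma is a variant of Luna's localization \cite{Lu2}.

\begin{lemma}\label{lemma_fixed}
Put $G_0=Z_G(Z)^0$ and $\Sigma_0=\{\tau\in\Sigma\mid\tau|_Z=0\}$. Suppose that each element of $\Sigma_0$ is a sum of positive roots of $G_0$. Then $X(Z)$ is a wonderful $G_0$-variety with spherical roots $\Sigma_0$ and orbits $X(Z)\cap O_J$, $J\subset\Sigma_0$. The center of $G_0$ acts trivially on it.
\end{lemma}

\begin{proof}
Along $X(Z)$, the group $Z$ acts on the fibers of $\mathcal O(D_\tau)$ through $\tau$. So the divisors $D_\tau$ with $\tau\notin\Sigma_0$ contain $X(Z)$, and the others cut out a divisor with normal crossings on it. The logarithmic tangent bundle of $X$ is generated by $\mf g$. Taking $Z$-invariants, we see that the logarithmic tangent bundle of $X(Z)$ is generated by $\mf g_0$. Hence $X(Z)$ is a toroidal spherical $G_0$-variety \cite[Theorem 29.2]{Tim}. Its closed orbits all have the same codimension $|\Sigma_0|$, so they lie in $Gz$.

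Let $z'\in X(Z)$ be fixed by $B^-\cap G_0$. Let $\lambda,\lambda'$ be the weights at $z,z'$ of a very ample $G$-linearized line bundle on $X$. They are conjugate under the Weyl group, and $\lambda'$ is dominant for $G_0$. Take a $T$-semi-invariant section that does not vanish at $z'$. The leading term at $z$ of its restriction to $X(Z)$ shows that $\lambda-\lambda'$ is a sum of weights of $T_zX(Z)$, hence of positive roots of $G_0$. Now
\[
0=|\lambda|^2-|\lambda'|^2=|\lambda-\lambda'|^2+2(\lambda-\lambda',\lambda')
\]
gives $\lambda'=\lambda$ and $z'=z$. Thus the closed orbit is unique and $X(Z)$ is wonderful. The center of $G_0$ acts trivially on $T_zX(Z)$, hence on $X(Z)$.
\end{proof}

If $Z$ is the image of a cocharacter $\omega$, we write $X(\omega)$ for $X(Z)$. If $\omega$ is dominant, it has no negative weights on the tangent spaces of $X$ along $X(\omega)$. Therefore $G_{\omega<0}$ fixes $X(\omega)$ pointwise.

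\section{Active $C$-roots of arbitrary spherical subgroups}\label{sect_active}

In this section $H\subset G$ is a spherical subgroup with $H=N_G(H)^0$. We assume that $\mf g=\mf g_1\oplus\mf g_2$, where $\mf g_1$ is a direct sum of algebras $\mf{gl}(V)$ and at most one algebra $\mf{so}(W)$. Consider decompositions
\begin{equation}\label{eqn_dec}
V=\bigoplus_a V_a\quad\text{for each }V,\qquad W=W'\oplus\bigoplus_a(V_a\oplus V_a^*),
\end{equation}
where the subspaces $V_a,V_a^*\subset W$ are isotropic, the outer sums in $W$ are orthogonal, and $\dim W'\ne2$. Let $1_a\in\mf g_1$ be the element that acts by $1$ on $V_a$, by $-1$ on $V_a^*$ if $V_a\subset W$, and by $0$ on the other summands.

\begin{proposition}\label{prop_struct}
There are decompositions \eqref{eqn_dec} and a nilpotent element $e'\in\mf h$ with the following properties.
\begin{enumerate}
\item[(a)] All $1_a$ lie in $\mf h$ and commute with $e'$.
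\item[(b)] The element $e'$ is regular on each $V_a$. If $W'\ne0$, its largest Jordan block on $W'$ has odd size.
\item[(c)] Suppose that $\dim W=10$ and $\mf h$ contains no triple of type $(3,1^7)$ on $W$. Then $e'|_{W'}$ is regular in $\mf{so}(W')$, or has type $(3,3,1,1)$ or $(5,3,1,1)$.
\end{enumerate}
\end{proposition}

Let $P$ be minimal among the parabolic subgroups containing $H$. Then $H_u\subset P_u$, and we can choose Levi subgroups $K\subset H$ and $L\subset P$ with $K\subset L$. No proper parabolic subgroup of $L$ contains $K$. Let $C$ be the connected center of $L$, let $\Phi^+$ be the set of $C$-roots in $\mf p_u$, and let $\pi\colon\mf p_u\to E=\mf p_u/\mf h_u$ be the projection. The affine $L$-variety $P/H\simeq L\times^KE$ is spherical, see \cite[\S\,3.6]{Av1}. Each $\mf g(\lambda)$ is a simple $L$-module, so Frobenius reciprocity yields
\begin{equation}\label{eqn_mf}
\dim\Hom_K(\mf g(\lambda),\mathrm S(E))\le1\quad\text{for all }\lambda\in\Phi^+.
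\end{equation}

We call the $C$-weight spaces $U_i$ in the spaces $V$ and $W$ \textit{blocks}. Their weights are denoted by $\eps_i$, with $\eps_{-i}=-\eps_i$ and $U_{-i}=U_i^*$. The block $U_0\subset W$ has dimension different from $2$. The group $K$ acts irreducibly on $U_i$ for $i\ne0$ and preserves no nonzero isotropic subspace of $U_0$.

By Kr\"amer's classification \cite{Kr}, $K$ acts on $U_i$, $i\ne0$, as $\SL$, $\Sp$, or $\SO$, up to scalars. Its image in $\SO(U_0)$ is one of
\begin{equation}\label{eqn_list}
\begin{gathered}
\SO_a\times\SO_b\subset\SO_{a+b}\ \ (a,b\ne2),\qquad\mathsf G_2\subset\SO_7,\SO_8,\\
\Spin_7\subset\SO_8,\SO_9,\qquad\Sp_4\otimes\SL_2\subset\SO_8.
\end{gathered}
\end{equation}
A regular nilpotent element $e_K\in\mf k$ therefore has only odd Jordan blocks on $U_0$. It is regular on every other block, except for those on which $K$ acts as $\SO_{2m}$ with $m\ge2$. We call the latter blocks \textit{special}.

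\begin{lemma}\label{lemma_special}
For a special block $U$, the subalgebra $\mf{so}(U)\subset\mf{sl}(U)\subset\mf l$ is an ideal of $\mf k$ and acts trivially on $E$.
\end{lemma}

\begin{proof}
Up to finite coverings, $L=\SL(U)\times L_0$ and $K=S\times K_0$, where $K_0\subset L_0$ and $S$ is isogenous to $\SO(U)$. The group $K$ has an open orbit in the product of $E$ and the flag varieties of $\SL(U)$ and $L_0$. The flag variety of $\SL(U)$ has dimension $\dim S$, so $K_0$ has an open orbit in the product of the other two factors. Thus $L_0\times^{K_0}E$ is a spherical $L_0$-variety, and its group of equivariant automorphisms is commutative.

The semisimple group $S$ acts on this variety by $s[l,x]=[l\bar s^{-1},sx]$, where $\bar s$ is the projection of $s$ to $L_0$. This action must be trivial. Hence the projection of $S$ lies in the center of $K_0$, so it is trivial, and $S$ acts trivially on~$E$.
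\end{proof}

As in \cite{Av1}, call $\lambda\in\Phi^+$ \textit{active} if $\pi(\mf g(\lambda))\ne0$. Put $\mf n(\lambda)=\mf g(\lambda)\cap\mf h$. By \eqref{eqn_mf}, the $K$-module $E$ is multiplicity free. Moreover, for active $\lambda$ one has $\mf g(\lambda)=\mf m(\lambda)\oplus\mf n(\lambda)$, where $\pi$ maps the $K$-module $\mf m(\lambda)$ isomorphically onto a simple summand $E_\lambda$ of $E$. Let $x_\lambda\in\mf m(\lambda)$ denote the lift of $x\in E_\lambda$.

Write $\lambda\sim\mu$ if $E_\lambda=E_\mu$. Let $\Omega_\lambda$ be the class of $\lambda$ and let $\Xi_\lambda$ be the $\QQ$-span of the differences of its elements. An element of $\mf c$ annihilated by all $\Xi_\lambda$ normalizes $\mf h$, hence lies in $\mf h$. Fix a cocharacter of $C$ that is positive on $\Phi^+$, and define the \textit{height} of a class to be its maximum on that class.

\begin{lemma}\label{lemma_shift}
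Let $\mu$ and $\lambda=\mu+\nu$ be active $C$-roots of $\mf g_1$, where $\nu\in\Phi^+$. Then $\Xi_\mu\subset\Xi_\lambda$, and $\Omega_\lambda$ has greater height than $\Omega_\mu$.
\end{lemma}

\begin{proof}
Suppose first that $\pi[x_\mu,y]\ne0$ for some $x\in E_\mu$ and $y\in\mf n(\nu)$. For $\mu'\sim\mu$ we have $x_{\mu'}-x_\mu\in\mf h$, so $\pi[x_{\mu'},y]=\pi[x_\mu,y]$. Thus $\Omega_\mu+\nu\subset\Omega_\lambda$, which proves both claims. Since $[\mf g(\mu),\mf g(\nu)]=\mf g(\lambda)$, this covers the case where $\nu$ is not active.

Next let $\nu$ be active and $\nu\not\sim\mu$. Then $E_\mu\otimes E_\nu\subset\mathrm S^2(E)$, so $[\mf m(\mu),\mf m(\nu)]=0$ by \eqref{eqn_mf}. Write $\mu=\eps_i-\eps_j$ and $\nu=\eps_j-\eps_l$ with distinct $i,j,l$. The bracket is the composition $U_l\to U_j\to U_i$, followed by antisymmetrization if $l=-i$. Two nonzero $K$-stable spaces of maps cannot compose to zero through a simple module. So $j=0$ or $l=-i$. In both cases $U_i$ is simple and $\mf g(\nu)=\Hom(U_l,U_j)$. Hence
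\[
[\mf m(\mu),\mf n(\nu)]=[\mf m(\mu),\mf g(\nu)]=\mf g(\lambda),
\]
and the first paragraph applies.

Finally let $\nu\sim\mu$. By the first paragraph, applied also with $\mu$ and $\nu$ interchanged, we may assume $\pi[\mf m(\mu),\mf m(\nu)]\ne0$. For $\mu_1,\mu_2\in\Omega_\mu$, let $q(\mu_1,\mu_2)(x,y)$ be the $E_\lambda$-component of $\pi[x_{\mu_1},y_{\mu_2}]$. It can be nonzero only if $\mu_1+\mu_2\in\Omega_\lambda$. By \eqref{eqn_mf} it is skew-symmetric in $x,y$, hence symmetric in $\mu_1,\mu_2$. As $[x_{\mu_1}-x_{\mu_2},y_{\mu_1}-y_{\mu_2}]\in\mf h$, we get
\[
2q(\mu_1,\mu_2)=q(\mu_1,\mu_1)+q(\mu_2,\mu_2).
\]
So $q(\mu_1,\mu_1)\ne0$ for some $\mu_1$. Then $\Omega_\lambda$ contains $2\mu_1$, and for each $\mu_2\in\Omega_\mu$ it contains $\mu_1+\mu_2$ or $2\mu_2$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_struct}]
Call a class $\Omega$ \textit{maximal} if $|\Omega|\ge2$ and no sum $\mu+\nu$ is active, where $\mu\in\Omega$ is a $C$-root of $\mf g_1$ and $\nu\in\Phi^+$. Let $\Gamma$ be the set of $C$-roots of $\mf g_1$ that lie in maximal classes. By Lemma~\ref{lemma_shift} and descending induction on the height, every element of $\mf c\cap\mf g_1$ annihilated by $\Gamma$ lies in $\mf h$.

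Draw an arrow $U_j\to U_i$ whenever $\eps_i-\eps_j\in\Gamma$. There are no oriented cycles. No two elements of $\Gamma$ differ by a $C$-root. Hence two arrows can have a common source or target only in a fork $U_{-i}\to U_{\pm j}\to U_i$ with $\dim U_j=1$. So each connected component is an oriented path, or a self-dual path in $W$ with a fork in the middle.

Let $W'$ be the sum of the blocks in the self-dual components. Let the spaces $V_a$ be the sums of the blocks along the other paths, taking one path from each dual pair in $W$. Then $1_a\in\mf h$.

For every maximal class $\Omega$, choose a general element $e_\Omega$ of $\mf h\cap\bigoplus_{\mu\in\Omega}\mf g(\mu)$. Since $|\Omega|\ge2$, this space projects onto each $\mf g(\mu)$. Put $e'=e_K+\sum_\Omega e_\Omega$. This element is nilpotent and commutes with all $1_a$.

On a component that contains neither $U_0$ nor a special block, all simple root coordinates of $e'$ are nonzero. So $e'$ is regular there, in $\mf{gl}(V_a)$ or in some $\mf{so}_{2k}$ with $k\ge2$. By Lemma~\ref{lemma_special}, a special block $U$ is an isolated vertex. We split it into two maximal isotropic subspaces $V_a,V_b$ for $\mf{so}(U)$, and replace the $\mf{so}(U)$-component of $e_K$ by a regular nilpotent element of $\mf{gl}(V_a)\subset\mf{so}(U)$. Note that $1_a,1_b\in\mf h$.

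Now consider the path through $U_0$. Let $d$ be the largest Jordan block size of $e_K$ on $U_0$, and let $k$ be the total dimension of the blocks after $U_0$. On this path $(e')^{2k+d}=0$. If $k>0$, then $(e')^{2k+d-1}$ has a matrix entry equal, up to a nonzero factor, to $(e_K^{d-1}w,w)$ for a general $w\in U_0$. This is nonzero because $d$ is odd. So the largest Jordan block has size $2k+d$, which completes the proof of (a) and~(b).

Let $\dim W=10$. If $e_K$ is regular in $\mf{so}(U_0)$, then $e'|_{W'}$ is an orthogonal sum of regular nilpotent elements of algebras $\mf{so}_{2k}$ with $k\ge2$. This gives the types in (c). Otherwise the group in \eqref{eqn_list} is $\SO_a\times\SO_b$ with $a,b\ge3$, or $\Sp_4\otimes\SL_2$. It contains a standard $\SO_3$. If $\dim U_0\ge8$, the other blocks of $W$ are lines. If $\dim U_0=6$, at most one of the two factors $\SO_3$ acts nontrivially on the other blocks. In both cases $\mf k$ contains a triple of type $(3,1^7)$ on~$W$.
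\end{proof}

\section{Construction of additive degenerations}\label{sect_constr}

Let $X$ be as in \S\,\ref{sect_wv}.

\subsection{Deformation of homogeneous curves}

\begin{proposition}\label{prop_A}
Let $y\in O_J$, let $\sigma\in\Sigma\setminus J$, and let $(e,h,f)$ be a triple with $h,f\in\mf g_y$. Suppose that $\chi_\sigma(h)>0$ and $\chi_\tau(h)=0$ for all other $\tau\in\Sigma\setminus J$. Then $\sigma$ is reachable.
\end{proposition}

\begin{proof}
The orbit of $y$ under the corresponding $\SL_2$ gives an equivariant map $\varphi_0\colon\PP^1\to O_J$. The degree $d_\tau$ of $\varphi_0^*\mathcal O(D_\tau)$ is positive for $\tau=\sigma$ and zero for all other $\tau\in\Sigma$. In the exact sequence
\[
0\to\varphi_0^*T_{O_J}\to\varphi_0^*T_X\to\bigoplus_{\tau\notin J}\mathcal O(d_\tau)\to0
\]
the first term is globally generated. Hence the sequence is exact on global sections, and $H^1(\varphi_0^*T_X)=0$. So the scheme of morphisms $\PP^1\to X$ is smooth at $\varphi_0$.

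The group $\SL_2$ acts on this scheme by conjugation and fixes $\varphi_0$. A fixed point of a smooth quasi-projective $\SL_2$-variety has an invariant affine neighborhood, so the action is linearizable at $\varphi_0$ in the \'etale topology \cite{Lu1}. Therefore the fixed locus of $U=\exp(\CC f)$ is smooth at $\varphi_0$, with tangent space $H^0(\varphi_0^*T_X)^U$. By complete reducibility, this space maps onto $\bigoplus H^0(\mathcal O(d_\tau))^U$.

A nonzero $U$-invariant section of $\mathcal O(d_\tau)$ can vanish only at the $U$-fixed point $\infty\in\PP^1$. Thus a general $U$-equivariant deformation $\varphi$ of $\varphi_0$ maps $\PP^1\setminus\{\infty\}$ onto a $U$-orbit in $O_\Sigma$. It has the same degrees $d_\tau$, so $\varphi(\infty)\in O^\sigma$.
\end{proof}

\subsection{A factorization of products of exponentials}

Put $s=1/t$.

\begin{proposition}\label{prop_B}
Let $v$ be admissible for $e'$ in $R$ and let $\eta\in\mf r_{v>0}$. Then there are a nilpotent element $\widetilde e\in\mf r$ and polynomial maps $k\colon\CC\to R$ and $n\colon\CC\to R_{v<0}$ with $n(0)=1$ such that
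\begin{equation}\label{eqn_fact}
\exp(t\widetilde e)\exp(-t(e'+\eta))=k(s)\,s^v\,n(s).
\end{equation}
\end{proposition}

\begin{proof}
Grade $\mf r[s,s^{-1}]$ by giving $xs^i$ the degree $p+2i$ when $[h,x]=px$. Put
\[
\mathcal V=\bigoplus_{j>0}\mathcal V_j,\qquad\mathcal V_j=\mf r_{v=-j}\otimes\langle s,\ldots,s^{j-1}\rangle.
\]
The eigenvalues of $h'$ on $\mf r_{v=\pm j}$ are symmetric about zero. By admissibility, they lie between $2-j$ and $j-2$. Hence every element of degree $0$ in $\mf r_{v<0}[s,s^{-1}]$ belongs to~$\mathcal V$.

\textit{Step} 1: $\eta=0$. Take $(e,h,f)$ as in Lemma~\ref{lemma_triple}. A computation in $\SL_2$ gives
\[
\exp(te)=\exp(sf)\,w\,s^h\exp(sf),
\]
where $w$ represents the reflection. The same holds for the primed triple. Put
\[
b=\exp(te')\exp(-sf')=\exp(sf')w's^{h'},\qquad m=\exp(sf)\exp(-sf').
\]
Then $b$ centralizes $v$, the map $m$ takes values in $R_{v<0}$, and
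\[
\exp(te)\exp(-te')=\exp(sf)\,w\,w'^{-1}\exp(-sf')\cdot s^v\cdot bmb^{-1}.
\]
The elements $te'$, $sf$, $sf'$ have degree $0$. So $\nu_0=\log(bmb^{-1})$ has degree $0$ and lies in $\mathcal V$. This proves \eqref{eqn_fact} with $\widetilde e=e$ and $n=\exp\nu_0$.

\textit{Step} 2: a criterion. For $\nu\in\mathcal V$ and $n=\exp\nu$, put
\[
a=\dot nn^{-1}+\Ad(n)(e'+\eta),
\]
where the dot is $d/dt=-s^2d/ds$. Let $\Theta(\eta,\nu)\in\mathcal V$ be obtained by reducing the $\mf r_{v=-j}$-component of $a$ modulo $s^j$ for each $j>0$.

Suppose that $g=k(s)s^vn(s)$ is polynomial in $t$ for some polynomial map $k$. Multiplying $k$ by a constant, we may assume that $g=1$ at $t=0$. The element
\[
\widetilde e=\dot gg^{-1}+\Ad(g)(e'+\eta)=\dot kk^{-1}+\Ad(k)\bigl(-sv+\Ad(s^v)a\bigr)
\]
is polynomial in $t$. It is regular at $s=0$, hence constant, if and only if $\Theta(\eta,\nu)=0$. In that case $g=\exp(t\widetilde e)\exp(-t(e'+\eta))$, and $\widetilde e$ is nilpotent because $\exp(t\widetilde e)$ is polynomial.

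Such a map $k$ exists exactly when the $R$-bundle on $\PP^1$ with transition function $s^vn(s)$ is trivial. This is an open condition on $\nu$. By Step~1 it holds for $\nu_0$, and $\Theta(0,\nu_0)=0$.

\textit{Step} 3: solving $\Theta=0$. Both $d/dt$ and $e'$ have degree $2$, and the components of $\eta$ have degrees at least $2$. So $\Theta(\eta,\cdot)$ maps the part $\mathcal V^{\ge0}$ of degree at least $0$ to $\mathcal V^{\ge2}$.

The differential of $\Theta(0,\cdot)$ at $\nu_0$ is block triangular with respect to $j$. Its diagonal block on $\mathcal V_j$ is $-(\ad e'+s^2d/ds)$. This is the raising operator of a tensor product of two $\mf{sl}_2$-modules, and the weights of that product are our degrees. Hence the differential maps $\mathcal V^{\ge0}$ onto $\mathcal V^{\ge2}$. By the implicit function theorem, for small $\eta$ the equation $\Theta(\eta,\nu)=0$ has a solution close to $\nu_0$. Conjugation by $c^v$ with $c\to0$ fixes $e'$ and makes any $\eta$ small, which completes the proof.
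\end{proof}

\subsection{A criterion for reachability}\label{subsec_crit}

Fix $\sigma\in\Sigma$ and a cocharacter $\omega$ of $T$ with $\sigma(\omega)>0$. Assume that each other spherical root is a sum of positive roots of $L=Z_G(\omega)$. By Lemma~\ref{lemma_fixed}, $X(\omega)$ is a wonderful $L$-variety. Choose $y\in X(\omega)\cap O^\sigma$, and put $K=L_y^0$ and $\chi=\chi_\sigma$. Then $\chi(\omega)=\sigma(\omega)$.

Let $Z$ be a finite subgroup of the image of $\omega$ on which $\sigma$ is trivial. We assume that $\omega$ is dominant for $\widetilde G=Z_G(Z)^0$. In all applications but one, $Z$ is trivial. The tangent weights of $\omega$ on $Y=X(Z)$ along $X(\omega)$ are nonnegative. So $\widetilde G_{\omega<0}$ fixes $y$. Also, the points $x\in Y$ with $r(x)=\lim_{s\to0}s^\omega x\in X(\omega)$ form an open set $Y^+$, and $(s,x)\mapsto s^\omega x$ extends to a morphism $\CC\times Y^+\to Y^+$.

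\begin{proposition}\label{prop_C}
Let $A\subset K$ be a torus with $\omega\in\mf a$, and let $e'\in\mf k$ be a nilpotent element centralized by $A$. Let $\beta$ be an $A$-root of $\widetilde G$ with $\beta(\omega)>0$, and let $R_\beta$ be the centralizer of $(\Ker\beta)^0$ in $\widetilde G$. Let $v\in\mf a$ be admissible for $e'$ in $R_\beta$, with $\beta(v)>0$. Then $\sigma$ is reachable in each of the following cases:
\begin{enumerate}
\item $\chi|_{\mf a}$ is proportional to $\beta$;
\item $\chi|_{\mf a}$ is proportional to no $A$-root of $\widetilde G$, and
\begin{equation}\label{eqn_ineq}
\beta(\omega)\chi(v)\ge\beta(v)\chi(\omega).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mf u=\widetilde{\mf g}_{\omega>0}$ and $A_0=(A\cap\Ker\chi)^0$. The fiber $r^{-1}(y)$ is an affine space stable under $K\exp\mf u$. Its tangent space at $y$ is the sum of $\mf uy$ and a line transversal to $D_\sigma$.

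Let $\psi$ be an equation of $D_\sigma$ in this fiber. It is semi-invariant under $K\exp\mf u$, so it is annihilated by $e'$ and $\mf u$. The vector fields from $\mf u$ span $\Ker d\psi$ at $y$, hence near $y$. Since $\omega$ contracts the fiber to $y$, they span $\Ker d\psi$ everywhere.

The $A_0$-fixed locus in the fiber is smooth and transversal to $D_\sigma$ at $y$. So it contains a point $x\in O_\Sigma$. Then $(e'+\eta)x=0$ for some $\eta\in\mf u$, and we may take $\eta$ to be $A_0$-invariant. In case (1) this gives $\eta\in(\mf r_\beta)_{v>0}$, and \eqref{eqn_ineq} holds with equality. In case (2) it gives $\eta=0$.

Write $v=c\omega+v_0$ with $v_0\in\mf a_0$. By \eqref{eqn_ineq}, $c=\chi(v)/\chi(\omega)>0$ and $\beta(v_0)\le0$. For real $s>0$, Proposition~\ref{prop_B} applied to $R_\beta$ yields
\[
\exp(t\widetilde e)x=k(s)s^vn(s)x=k(s)\,s^{c\omega}\bigl(s^{v_0}n(s)s^{-v_0}\bigr)x.
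\]
The $A$-weights of $\log n(s)$ are negative multiples of $\beta$, and $n(0)=1$. So the expression in parentheses tends to $1$ as $s\to0$. The limit of $\exp(t\widetilde e)x$ is therefore $k(0)y\in O^\sigma$.
\end{proof}

\section{Proof of the main theorem}\label{sect_proof}

Let $G$ be adjoint and let $\sigma\in\Sigma$ be not exceptional.

\subsection{Reduction of the ambient group}\label{subsec_red}

Apply Lemma~\ref{lemma_fixed} to the common kernel of the roots in $\Sigma^\wedge$. Replace $X$ by the resulting subvariety, and $G$ by the adjoint group with root system $\Delta\cap\ZZ\Sigma^\wedge$. It suffices to reach $\sigma$ in the new variety. We keep $\Sigma^\wedge$ and $\theta$, so that $\Sigma^\wedge$ is now a basis of the root lattice. The original variety will be needed again only in \S\,\ref{subsec_B}.

Choose $\gamma$ in the $\theta$-orbit corresponding to $\sigma$. Let $\omega$ be the cocharacter that equals $1$ on $\gamma$ and $0$ on $\Sigma^\wedge\setminus\{\gamma\}$. It satisfies the conditions of the first paragraph of \S\,\ref{subsec_crit}. One has $\sigma(\omega)=2$ if $\sigma=2\gamma$, and $\sigma(\omega)=1$ otherwise.

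Let $G_1$ be the simple factor whose root system $\Delta_1$ contains $\gamma$. Then $\omega\in\mf g_1$, and $\Delta_1^\wedge=\Delta^\wedge\cap\Delta_1$ generates $\ZZ\Delta_1$.

If $\Delta_1$ is not of type $\mathsf B_n$, this lattice is indecomposable. So $\Delta_1^\wedge$ is irreducible and has the same short roots as $\Delta_1$, namely the minimal vectors. Either $\Delta_1^\wedge=\Delta_1$ and $\omega$ is a fundamental coweight, or $(\Delta_1,\Delta_1^\wedge)$ is one of
\begin{equation}\label{eqn_pairs}
(\mathsf C_n,\mathsf D_n),\quad(\mathsf F_4,\mathsf C_4),\quad(\mathsf F_4,\mathsf D_4),\quad(\mathsf G_2,\mathsf A_2).
\end{equation}

If $\Delta_1$ is of type $\mathsf B_n$, the lattice is $\ZZ^n$. Then $\{1,\ldots,n\}$ splits into \textit{chains} $i_1<\dots<i_q$, and each chain gives a component $\{\eps_{i_1}-\eps_{i_2},\ldots,\eps_{i_{q-1}}-\eps_{i_q},\eps_{i_q}\}$ of $\Sigma^\wedge$. Here $\omega=\sum_{i\in I}\eps_i$, where $I$ is an initial segment of a chain. In type $\mathsf D_n$ we may also take $\omega$ in this form, with $I=\{1,\ldots,k\}$, after rescaling and applying a diagram automorphism.

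\subsection{Cases settled on the closed orbit}

Suppose that a positive multiple of $\omega$ is the characteristic of a triple with $f\in\mf b^-$. Then Proposition~\ref{prop_A} applies with $y=z$. This happens in the following cases.
\begin{itemize}
\item $\omega$ is a fundamental coweight of $\mathsf C_n$, $\mathsf E_7$, $\mathsf E_8$, $\mathsf F_4$, or $\mathsf G_2$, the middle one of $\mathsf A_{2m-1}$, or $\omega_2$ or $\omega_4$ of $\mathsf E_6$. By the tables in \cite{CM}, $\omega$ or $2\omega$ is a dominant characteristic.
\item The type is $\mathsf B_n$ or $\mathsf D_n$, and $|I|$ is even or equals $1$. Take $f$ to be a sum of root vectors for roots $-\eps_i-\eps_j$ with disjoint index pairs, or a root vector for $-\eps_i$.
\item The pairs \eqref{eqn_pairs}. For the last pair, $\omega$ is a positive multiple of a positive coroot. For the others, use the standard coordinates of $\Delta_1^\wedge$. Up to a positive factor, $\omega$ is the coroot of $2\eps_1$ or equals $\eps_1+\dots+\eps_{k-1}\pm\eps_k$ with $k\ge2$. The latter is the sum of the coroots of the strongly orthogonal positive roots $2\eps_1,\ldots,2\eps_{k-2},\eps_{k-1}\pm\eps_k$ of $\Delta_1$.
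\end{itemize}
There remain the other fundamental coweights of $\mathsf A_n$, the coweights $\omega_1$ and $\omega_3$ of $\mathsf E_6$ up to symmetry, and the types $\mathsf B_n$ and $\mathsf D_n$ with $|I|\ge3$ odd.

For $\omega_3$ in $\mathsf E_6$ we shall use that $\mf l\cap\mf g_1=\mf{gl}_5\oplus\mf{sl}_2$. The summand $\mf{gl}_5$ and the spaces $\mf g_{\omega=\pm2}$ span a subalgebra $\mf{sl}_6$, in which $3\omega=\operatorname{diag}(1,1,1,1,1,-5)$.

\subsection{Doubled roots in types $\mathsf A_n$ and $\mathsf E_6$}

Let $\sigma=2\gamma$ in one of the remaining cases of these types. Since $\theta$ fixes $\gamma$, it fixes all simple roots of $G_1$. By (R3), their doubles all lie in $\Sigma$. Let $J$ be the set of these doubles other than $\sigma$, and let $L_1$ be the standard Levi subgroup with simple roots $\frac12J$.

Lemma~\ref{lemma_fixed}, applied to the center of $L_1$, gives a wonderful $L_1$-variety in $X(\omega)$ with spherical roots $J$. By the uniqueness theorem \cite{Lo1}, it is the complete symmetric variety of the split involution. So the corresponding symmetric subalgebra $\mf s\subset[\mf l_1,\mf l_1]$ fixes a point $y\in O_J\cap X(\omega)$. All characters of $(L_1)_y$ vanish on $\mf s$. (For a factor $\SL_2$, the stabilizer is the normalizer of a torus.) Thus $\chi_\tau(h)=c\,\tau(\omega)$ for $h\in c\omega+\mf s$ and $\tau\notin J$. By Proposition~\ref{prop_A}, it suffices to find a triple with such an $h$, with $c>0$, and with $f\in\mf s+\mf g_{\omega<0}$. We obtain it from Lemma~\ref{lemma_triple} and a triple $(e',h',f')$ in $\mf s$.

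In type $\mathsf A_n$ we have $\mf s=\mf{so}(V)\oplus\mf{so}(V')$, where $\omega=1_V$ modulo scalars. Let $V_a=V$ if $\dim V$ is odd. Otherwise let $V_a$ be one of two complementary maximal isotropic subspaces. Choose $V_b\subset V'$ in the same way. Take $e'\in\mf s$ that preserves these decompositions and is regular on $V_a$ and $V_b$. Then use Example~\ref{ex_adm}(a) in $\mf{gl}(V_a\oplus V_b)$, with $v=(\dim V_b)1_a-(\dim V_a)1_b$.

In type $\mathsf E_6$, take $v=3\omega$. For $\omega_1$, use $e'\in\mf{so}_3\subset\mf{so}_5\oplus\mf{so}_5=\mf s$ and Example~\ref{ex_adm}(c). For $\omega_3$, use a regular $e'\in\mf{so}_5\subset\mf{sl}_5$ and Example~\ref{ex_adm}(a) in $\mf{sl}_6$.

\subsection{The other dominant cases}\label{subsec_dom}

Suppose that $\omega$ is dominant, and use the notation of \S\,\ref{subsec_crit} with $\widetilde G=G$. If $\omega=\omega_1$ in $\mathsf E_6$ and $\mf k$ contains a triple of type $(3,1^7)$ in $\mf{so}_{10}$, then Proposition~\ref{prop_A} applies with $h=h'+3\omega$. We exclude this case from now on.

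Up to central summands, $\mf l\cap\mf g_1$ has the form required in \S\,\ref{sect_active}. Apply Proposition~\ref{prop_struct} to $K\subset L$. Let $\mf a\subset\mf k$ be spanned by $\omega$ and the elements $1_a$. It is the center of a Levi subalgebra of $\mf g_1$. Put $m_a=\dim V_a$ and $x_a=\chi(1_a)$.

For every $A$-root $\beta$, some positive multiple $v$ of the vector of $\mf a$ dual to $\beta$ is admissible for $e'$ in $R_\beta$. This follows from Proposition~\ref{prop_struct}(b,\,c) and Example~\ref{ex_adm}. Only the type $(3,3,1,1)$ in $\mathsf E_6$ needs a comment. There $R_\beta\cap G_1$ has type $\mathsf D_5$, and Example~\ref{ex_adm}(b) applies because this nilpotent orbit of $\mathsf D_4$ is invariant under triality.

If $\chi|_{\mf a}$ is proportional to an $A$-root, Proposition~\ref{prop_C}(1) finishes the proof. So it suffices to find $\beta$ with $\beta(\omega)>0$ that satisfies \eqref{eqn_ineq}. Note that \eqref{eqn_ineq} is unchanged when $v$ is rescaled by a positive factor. In types $\mathsf A_n$ and $\mathsf E_6$ we may now assume $\chi(\omega)=1$.

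\smallskip
\textit{Type $\mathsf A_n$.} The integers $x_a$ sum to $1$ over $V_a\subset V$ and to $-1$ over $V_a\subset V'$. Choose $V_a\subset V$ and $V_b\subset V'$ with $x_a\ge1$ and $x_b\le-1$. For $\beta=\eps_a-\eps_b$ and $v=m_b1_a-m_a1_b$, we get $\chi(v)\ge m_a+m_b=\beta(v)$.

\smallskip
\textit{Types $\mathsf B_n$ and $\mathsf D_n$.} Here $\mf l\cap\mf g_1=\mf{gl}(V)\oplus\mf{so}(W)$ and $\omega=1_V$, with $\dim V\ge3$ odd. Suppose that a sum $U$ of some of the spaces $V_a\subset V$ has even dimension and $\chi(1_U)>0$. Then Proposition~\ref{prop_A} applies with $h=1_U$ and a nondegenerate $f\in\wedge^2U^*$.

Otherwise, since $\chi(1_V)>0$, exactly one $V_a\subset V$ has odd dimension, and $x_b\le0$ for all other $V_b\subset V$. In particular $x_a\ge\chi(\omega)$. If $m_a\ge3$, then $\beta=2\eps_a$ satisfies \eqref{eqn_ineq}. If $m_a=1$, choose another $V_b\subset V$, and take $\beta=\eps_a+\eps_b$ and $v=m_b1_a+1_b$. Then
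\[
\chi(v)=(m_b-1)x_a+(x_a+x_b)\ge m_b\chi(\omega).
\]
As $\beta(\omega)=2$ and $\beta(v)=m_b+1$, this gives \eqref{eqn_ineq}.

\smallskip
\textit{Type $\mathsf E_6$, $\omega=\omega_3$.} For $V_a\subset\CC^5$, let $v_a\in\mf{sl}_6$ act by $1$ on $V_a$, by $-m_a$ on the sixth basis vector, and by $0$ on the other summands. Then $\sum v_a=3\omega$, so $\sum(2\chi(v_a)-m_a)=1$. The numbers $\chi(v_a)$ are integers, hence $2\chi(v_a)\ge m_a+1$ for some $a$. This is \eqref{eqn_ineq} for the $A$-root of $\mf{sl}_6$ with $\beta(\omega)=2$ whose dual vector is proportional to $v_a$.

\smallskip
\textit{Type $\mathsf E_6$, $\omega=\omega_1$.} The roots with value $1$ on $\omega$ restrict to the weights of a half-spin module of $\mf{so}_{10}$. The character $\chi|_A$ is the restriction of an element of the root lattice with value $1$ on $\omega$. Hence $x_a\in m_a/2+\ZZ$. Replacing $V_a$ by $V_a^*$ where necessary, we may assume $x_a\ge0$.

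The possible values $b_a=\beta(1_a)$ are given by $b_a\in x_a+\ZZ$ and $|b_a|\le m_a/2$. If $W'=0$, there is the further condition that $\sum(x_a-b_a)$ be even. Inequality \eqref{eqn_ineq} reads
\[
\sum_a(x_a-b_a)b_a/m_a\ge0.
\]
Take $b_a=\min(x_a,m_a/2)$, so that all terms are nonnegative. If the parity condition fails, we lower one $b_a$ by $1$, as follows.

If some $b_a\ge1$, lowering it keeps all terms nonnegative. Otherwise each index with $x_a>b_a$ has $m_a=1$ and contributes at least $1/2$, and there is at least one such index. If $x_a=b_a$ for some index, lowering that $b_a$ costs at most $1/2$. If not, there are five indices, all with $x_a\ge3/2$. Lower the one with the least value $x$ of $x_a$. The sum is then at least $2(x-\frac12)-\frac12(x+\frac12)>0$.

\subsection{The nondominant case in type $\mathsf B_n$}\label{subsec_B}

Let $|I|\ge3$ be odd and $I\ne\{1,\ldots,|I|\}$. Put $l=\max I$, so that $l\ge4$.

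The involution $\theta$ cannot interchange two chains, because their short roots are not strongly orthogonal. So each component of $\Sigma^\wedge\cap\Delta_1$ is either fixed pointwise or moved out of $\Delta_1$. In the second case it consists of simple roots, by (R2). It follows that no root of $\Delta_1$ is orthogonal to $\Sigma$. By (R1), every $\eps_a-\eps_b\in\Sigma^\wedge$ has $b\le a+2$, where $\eps_{n+1}=0$.

Choose $i\in I$ with $i>1$ and $i-1\notin I$. Then $\eps_{i-1}-\eps_i\notin\Sigma^\wedge$, so $\tau_{i-1}=\eps_{i-1}-\eps_{i+1}\in\Sigma^\wedge$. Each index has at most one predecessor in its chain, so by induction $\tau_j\in\Sigma^\wedge$ for $i-1\le j\le n-1$. If $i=l$, the predecessor of $l$ is $l-2$. In all cases $\tau_{l-2},\ldots,\tau_{n-1}\in\Sigma^\wedge$. These roots are not simple, so they are fixed by $\theta$ and lie in $\Sigma$ by (R2). The root $\alpha_n$ is in the component of $\tau_{n-2}$, so $\alpha_n$ or $2\alpha_n$ lies in $\Sigma$.

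\smallskip
\textit{Case} 1: $2\alpha_n\in\Sigma$ and $l<n$. The variety $X(\Ker\alpha_n)$ is the projective plane with spherical root $2\alpha_n$. It contains a point $y\in O_{\{2\alpha_n\}}$ fixed by $T$ and by a representative of the reflection in $\alpha_n$. At $y$ we have $\chi_\tau(\alpha_n^\vee)=0$ and $\chi_\tau(\omega)=\tau(\omega)$ for all $\tau\ne2\alpha_n$. The root subgroups of the roots $-\eps_i-\eps_j$ fix this plane pointwise. Since $|I\cup\{n\}|$ is even, Proposition~\ref{prop_A} applies with $h=\omega+\eps_n$.

\smallskip
\textit{Case} 2: $2\alpha_n\in\Sigma$ and $l=n$. Then $\sigma=2\alpha_n$ is trivial on $Z=\{1,(-1)^\omega\}$. The group $\widetilde G$ of \S\,\ref{subsec_crit} is obtained by replacing $G_1$ with $\SO(V\oplus V^*)\times\SO(W)$, where $\omega=1_V$. The cocharacter $\omega$ is dominant for $\widetilde G$. The $A$-roots of $\widetilde G$ that are positive on $\omega$ have the form $\eps_a+\eps_b$ or $2\eps_a$, and Example~\ref{ex_adm}(a) provides admissible cocharacters for them. So the argument of \S\,\ref{subsec_dom} for types $\mathsf B_n$ and $\mathsf D_n$ applies without change.

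\smallskip
\textit{Case} 3: $\alpha_n\in\Sigma$. Then $\sigma=\tau_l$. We derive a contradiction using the original variety, before the reduction of \S\,\ref{subsec_red}. As $n\ge4$, the system $\Delta_1$ lies in a simple factor of type $\mathsf B_N$ or $\mathsf F_4$.

In type $\mathsf B_N$, the coordinates of $\Delta_1$ have indices $i_1<\dots<i_n$. Put $i_{n+1}=N+1$. Let $l-2\le j\le n-1$, and suppose that an index $i\ne i_{j+1}$ lies strictly between $i_j$ and $i_{j+2}$. By (R1), $\eps_i-\eps_{i_{j+1}}$ is orthogonal to $\tau_{j+1}$, which is false. So $i_{l-2},\ldots,i_{n+1}$ are consecutive and $\sigma$ is exceptional, contrary to our assumption.

In type $\mathsf F_4$ we have $n=4$. The set $\Sigma^\wedge\cap\Delta_1$ consists of two long roots and two orthogonal short roots, all fixed by $\theta$. So no root of $\mathsf F_4$ is orthogonal to $\Sigma$, and by (R2) these four roots have height at most $2$ in $\mathsf F_4$. In the numbering of $\mathsf F_4$, the short ones must be $\alpha_3$ and $\alpha_2+\alpha_3$, and the long ones lie in the span of $\alpha_1,\alpha_2$. This contradicts linear independence.

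Theorem~\ref{thm_main} is proved. \qed

\section{An example}\label{sect_ex}

Let $X$ be the wonderful compactification of an adjoint group $R$, with $G=R\times R$. Let $M$ be a standard Levi subgroup, and take principal triples $(e,h,f)$ in $\mf r$ and $(e',h',f')$ in $\mf m$ as in Lemma~\ref{lemma_triple}. Step~1 of the proof of Proposition~\ref{prop_B} shows that
\[
\lim_{t\to\infty}\exp(te)\exp(-te')
\]
lies in the same orbit as $\lim_{s\to0}s^v$, where $v=2\rho_R^\vee-2\rho_M^\vee$. This is the orbit indexed by the simple roots of $M$. So in this case every orbit is reached by a single additive degeneration.

Root subgroups, which provide the additive degenerations of \cite{Av1}, do not suffice here. Let $R=\operatorname{PGL}_n$, and suppose that $g(t)=\exp(te_1)\exp(-te_2)$ tends to the orbit of codimension~$1$ lying over the matrices of rank one. The elementary divisors of $g(t)$ at $t=\infty$ are then $t^a,t^{-b},\ldots,t^{-b}$ with integers $a,b>0$. Since $\det g(t)=1$, the degree $a=(n-1)b$ of $g(t)$ is at least $n-1$. Hence $e_1$ or $e_2$ has a Jordan block of size at least $(n+1)/2$.

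\end{document}
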